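\documentclass{amsart}
\calclayout
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathcal{T}}
\def\tM{\widetilde{M}}
\def\ta{\tilde{a}}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ver}{Vert}

\begin{document}

\title[Equivariant Ehrhart theory and translated cones]{Equivariant Ehrhart theory, Koszul complexes and translated cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equivariant $h^*$-series records how a finite group of symmetries of a lattice polytope permutes the lattice points in its dilates. A theorem of Stapledon relates the effectiveness of this series to invariant triangulations, nondegenerate polynomials and linear systems of parameters. We give a short, self-contained proof of the whole theorem that uses neither principal $A$-determinants nor the theory of Cohen--Macaulay rings. The main step is to slide a cone into itself so that it loses its lattice points one facet at a time.
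\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $h^*$-polynomial of a lattice polytope has nonnegative coefficients. The usual proofs begin with a choice, either of a triangulation or of a linear system of parameters. When a finite group acts on the polytope there may be no symmetric choice, and the equivariant form of nonnegativity can fail. Stapledon \cite{Stap23} showed that it does hold when a suitable symmetric choice exists. The purpose of this paper is to give a simpler proof of his theorem.

We begin with the setting of \emph{equivariant Ehrhart theory}, which goes back to \cite{Stap11}. Throughout, a finite group $G$ acts on a lattice $M \cong \Z^d$ through an affine representation $\rho: G \to \Aff(M)$, and preserves a $d$-dimensional lattice polytope $P \subset M_\R$. Put $\tM = M \oplus \Z$, and write $\ta = (a,1)$ for $a \in M_\R$. The action extends to a linear action on $\tM$ that preserves the cone $C_P$ generated by $P \times \{1\}$. Thus $G$ acts on the semigroup algebra $S_P$ of $C_P \cap \tM$, which is graded by the last coordinate. The piece $S_{P,m}$ of degree $m > 0$ is the permutation representation on $P \cap \frac{1}{m}M$. With $R(G)$ denoting the complex representation ring, the \emph{equivariant $h^*$-series} is
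\begin{equation}\label{e:hstar}
h^*(P,\rho;t) = \Big( \sum_{i = 0}^{d+1} (-1)^i \big[{\textstyle\bigwedge^i} \tM_\C\big] t^i \Big) \Big( \sum_{m \ge 0} [S_{P,m}] t^m \Big) \in R(G)[[t]].
\end{equation}
It is \emph{effective} if each coefficient is the class of a representation. Elements $F_1,\ldots,F_{d+1}$ of $S_{P,1}$ form a \emph{linear system of parameters} (l.s.o.p.) if $\dim_\C S_P/(F_1,\ldots,F_{d+1}) < \infty$. Regular triangulations and nondegenerate polynomials are recalled in Section~\ref{ss:background}.

\begin{theorem}[{\cite[Theorem~1.4]{Stap23}}]\label{t:main}
For $G$, $\rho$ and $P$ as above, each of the following conditions implies the next.
\begin{enumerate}
\item\label{i:tri} $P$ has a regular lattice triangulation that is $G$-invariant.
\item\label{i:nondeg} Some $G$-invariant $f \in \C[M]$ is nondegenerate with respect to $P$.
\item\label{i:lsop} $S_P$ has a l.s.o.p.\ whose linear span is $G$-invariant and has class $[\tM_\C]$ in $R(G)$.
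\item\label{i:eff} The series $h^*(P,\rho;t)$ is effective.
\item\label{i:poly} The series $h^*(P,\rho;t)$ is a polynomial.
\end{enumerate}
In addition, \eqref{i:eff} holds whenever $P$ has a $G$-invariant lattice triangulation, regular or not.
\end{theorem}

The implication \eqref{i:nondeg} $\Rightarrow$ \eqref{i:eff} was first obtained from the Hodge theory of hypersurfaces in tori; see \cite[Theorem~7.7]{Stap11}. Clarke \cite{Cla26} has recently characterized \eqref{i:lsop} for groups of order two, and has shown that neither \eqref{i:lsop} $\Rightarrow$ \eqref{i:eff} nor \eqref{i:eff} $\Rightarrow$ \eqref{i:poly} can be reversed.

The only earlier proof of the full theorem that we know is the one in \cite[Section~4]{Stap23}. It rests on the following results:
\begin{itemize}
\item the product formula of Gelfand, Kapranov and Zelevinsky for initial forms of the principal $A$-determinant \cite[Theorem~10.1.12$'$]{GKZ94};
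\item Batyrev's characterizations of nondegeneracy \cite[Theorem~4.8, Proposition~4.16]{Bat93}, and a lemma of Borisov and Mavlyutov \cite[Lemma~6.4]{BM03} that extends them to subdivisions;
\item Hochster's theorem that $S_P$ is Cohen--Macaulay \cite{Hoc72}, and Stanley's extension of it to toric face rings \cite[Lemma~4.6]{Stan87};
\item the freeness of a graded Cohen--Macaulay ring over every homogeneous system of parameters, made equivariant as in \cite{Ste94}.
\end{itemize}
We assume none of these. Apart from basic facts about polyhedra and characters, we use Gordan's lemma, the Nullstellensatz, the long exact sequence in homology, the homology of a ball relative to its boundary, and, for the last implication, the existence of the Ehrhart polynomial.

The main simplification is in \eqref{i:lsop} $\Rightarrow$ \eqref{i:eff}. The right side of \eqref{e:hstar} is the Euler characteristic of the Koszul complex of the l.s.o.p., so it suffices to show that the higher Koszul homology vanishes. This statement does not involve $G$, and we may break the symmetry to prove it. Choose an interior lattice point $w$ of $C_P$ such that $x^w$ lies in the ideal of the l.s.o.p. Then $x^w$ acts as zero on Koszul homology. Now slide a generic translate of $C_P$ along $w$. Lattice points leave through one facet at a time, and induction on dimension shows that $x^w$ acts injectively on the higher homology, which is therefore zero.

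This argument reproves Hochster's theorem, and we have not seen it elsewhere. Hochster's own proof uses the shellability of polytopes \cite{BM71}, and the proof in \cite[Section~6.3]{BH98} computes local cohomology. The closest elementary proof that we know is Borisov's \cite{Bor00}. It combines a regular triangulation, a half-open decomposition and a degeneration to produce a regular sequence with generic coefficients. Condition \eqref{i:lsop} concerns a prescribed l.s.o.p., which our argument treats directly. The modules in our induction are the \emph{conic modules} of Bruns and Gubeladze \cite{BG03}, which are known to be Cohen--Macaulay; their dependence on the translation is also studied in \cite{FMS19}. Irrational translations of cones were used in Ehrhart theory by Beck and Sottile \cite{BS07}.

The other steps draw on earlier work as follows. Firstly, for \eqref{i:tri} $\Rightarrow$ \eqref{i:nondeg} we use the same polynomial as Stapledon, namely Viro's patchworking polynomial \cite{Vir06}. Its nondegeneracy is well known, and we deduce it from one convexity inequality. Secondly, \eqref{i:nondeg} $\Rightarrow$ \eqref{i:lsop} is the classical argument with logarithmic derivatives (cf.\ \cite{Kou76,Bat93}), together with Stapledon's observation that their span has class $[\tM_\C]$. Thirdly, for a nonregular triangulation we follow Stapledon in replacing $S_P$ by a module glued from the simplices. We resolve that module by the interior simplices, a method that Kouchnirenko \cite{Kou76} used for Newton diagrams (see also \cite{Mil02}). Finally, the short proof of \eqref{i:eff} $\Rightarrow$ \eqref{i:poly} is Stapledon's.

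The paper has two further sections. Section~\ref{s:triangulations} supplies the first two implications. Section~\ref{s:koszul} proves the vanishing of Koszul homology and completes the proof of Theorem~\ref{t:main}.

\emph{Notation and Conventions}:
We set $n = d+1$. A \emph{cone} is a pointed rational polyhedral cone in $\tM_\R$, of any dimension, and its \emph{facets} are its faces of codimension one. For a lattice polytope $Q \subset M_\R$, the cone generated by $Q \times \{1\}$ is $C_Q$, with $C_\emptyset = \{0\}$. For $Z \subset \tM_\R$, let $\C[Z] \subset \C[\tM]$ be the span of the monomials $x^u$ with $u \in Z \cap \tM$, so that $S_P = \C[C_P]$. If $D$ is a face of a cone $C$, then \emph{restriction} is the algebra homomorphism $\C[C] \to \C[D]$ that fixes $x^u$ for $u \in D$ and sends all other monomials to zero.

\section{Invariant triangulations and nondegenerate polynomials}\label{s:triangulations}

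Here we pass from a regular triangulation to a nondegenerate polynomial, and from there to a l.s.o.p. Section~\ref{ss:background} puts the definitions in the form that we need, and Section~\ref{ss:constructions} contains the two constructions.

\subsection{Regularity and nondegeneracy}\label{ss:background}

A triangulation $\T$ of $P$ is \emph{regular} if its simplices are the projections of the lower faces of a polytope in $M_\R \oplus \R$. These lower faces form the graph of a function $\omega: P \to \R$, and for each $d$-simplex $\sigma$ of $\T$ there is an affine function $\alpha_\sigma$ such that
\begin{equation}\label{e:regular}
\omega \ge \alpha_\sigma \textrm{ on } P, \textrm{ with equality exactly on } \sigma.
\end{equation}
If $\T$ is $G$-invariant, then each $\omega \circ \rho(g)$ has this property, and hence so does their sum. In that case we may take $\omega$ to be $G$-invariant.

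A Laurent polynomial $f = \sum_{a \in P \cap M} \lambda_a x^a$ is \emph{nondegenerate} with respect to $P$ if, for each nonempty face $Q$ of $P$, the polynomial $f|_Q = \sum_{a \in Q \cap M} \lambda_a x^a$ cuts out a smooth, possibly empty, hypersurface in the torus $\Spec \C[M]$. In coordinates, this says that $f|_Q$ and the $d$ polynomials $x_i\, \partial f|_Q/\partial x_i$ have no common zero in the torus. Collecting their values into one vector, the condition becomes
\begin{equation}\label{e:nondeg}
\sum_{a \in Q \cap M} \lambda_a\, z(\ta)\, \ta \neq 0 \textrm{ in } \tM_\C, \quad \textrm{for all nonempty faces } Q \textrm{ and all } z \in \Hom(\tM,\C^*).
\end{equation}
Here $z|_M$ is the point of the torus, and the value $z(0,1)$ only rescales the sum.

\subsection{Constructing polynomials and systems of parameters}\label{ss:constructions}

\begin{proposition}\label{p:viro}
Let $\T$ be a regular lattice triangulation of $P$ with vertex set $A$, and let $\omega$ satisfy \eqref{e:regular}. Then $f_k = \sum_{a \in A} e^{-k\omega(a)} x^a$ is nondegenerate with respect to $P$ for all large integers $k$.
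\end{proposition}

\begin{proof}
If not, then there is a nonempty face $Q$ and, for infinitely many $k > 0$, an element $z_k \in \Hom(\tM,\C^*)$ such that
\[
\sum_{a \in A \cap Q} c_k(a)\, \ta = 0, \quad \textrm{where } c_k(a) = e^{-k\omega(a)} z_k(\ta).
\]
Rescale $z_k(0,1)$ so that $\max_{a \in A \cap Q} |c_k(a)| = 1$. After passing to a subsequence, the $c_k$ converge to a nonzero linear relation among the vectors $\ta$. Its support $B \subset A \cap Q$ is an affinely dependent set of vertices of $\T$, so no simplex of $\T$ contains $B$. Let $p \in Q$ be the average of the points of $B$, and let $\sigma$ be a $d$-simplex containing $p$. By \eqref{e:regular},
\[
\delta := \frac{1}{|B|} \sum_{b \in B} \omega(b) - \omega(p) = \frac{1}{|B|} \sum_{b \in B} (\omega - \alpha_\sigma)(b) > 0.
\]
Let $\beta_k$ be the affine function on $M_\R$ that extends $a \mapsto \log|z_k(\ta)|$, and put $\phi_k = k\omega - \beta_k$. Then $\phi_k(a) = -\log|c_k(a)| \ge 0$ for $a \in A \cap Q$. The face $Q$ is a union of simplices of $\T$, and $\phi_k$ is affine on each of them, so $\phi_k(p) \ge 0$. Therefore
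\[
-\frac{1}{|B|} \sum_{b \in B} \log|c_k(b)| = \frac{1}{|B|} \sum_{b \in B} \phi_k(b) = \phi_k(p) + k\delta \ge k\delta.
\]
The left side has a finite limit by the definition of $B$, a contradiction.
\end{proof}

We will use the dual representation $\tM_\C^*$. It is isomorphic to $\tM_\C$, because the character of $\tM_\C$ takes integer values.

\begin{proposition}\label{p:jacobian}
Suppose that $f = \sum_{a \in P \cap M} \lambda_a x^a$ is $G$-invariant and nondegenerate with respect to $P$. Then
\[
\theta: \tM_\C^* \to S_{P,1}, \qquad \theta(v) = \sum_{a \in P \cap M} \lambda_a\, v(\ta)\, x^{\ta},
\]
is an injective map of $\C G$-modules, and any basis of its image is a l.s.o.p.\ for $S_P$.
\end{proposition}

\begin{proof}
Since $\lambda_{g \cdot a} = \lambda_a$, we have $g \cdot \theta(v) = \sum_a \lambda_a v(g^{-1} \cdot \ta) x^{\ta} = \theta(g \cdot v)$. By \eqref{e:nondeg}, $\lambda_a \neq 0$ at each vertex $a$ of $P$. The corresponding vectors $\ta$ span $\tM_\C$, so $\theta$ is injective.

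The algebra $S_P$ is finitely generated by Gordan's lemma. By the Nullstellensatz, a finitely generated $\C$-algebra with only one homomorphism to $\C$ is finite-dimensional. So let $\chi: S_P \to \C$ be a $\C$-algebra homomorphism with $\chi \circ \theta = 0$, and put $\Gamma = \{ u \in C_P \cap \tM : \chi(x^u) \neq 0 \}$. It suffices to show that $\Gamma = \{0\}$.

A sum of two lattice points of $C_P$ lies in $\Gamma$ if and only if both of them do. Among the faces of $C_P$ whose relative interior contains a point $w$ of $\Gamma$, choose a maximal one, $C_Q$. If $u \in \Gamma$, then the smallest face containing $u + w \in \Gamma$ contains both $u$ and $C_Q$, so $u \in C_Q$. Conversely, if $u \in C_Q \cap \tM$, then $kw - u \in C_Q$ for large $k$, and $kw \in \Gamma$ gives $u \in \Gamma$. Thus $\Gamma = C_Q \cap \tM$. The homomorphism $\Gamma \to \C^*$, $u \mapsto \chi(x^u)$, extends to the group generated by $\Gamma$. Since $\C^*$ is divisible, it extends further to some $z \in \Hom(\tM,\C^*)$. The equation $\chi \circ \theta = 0$ now reads $\sum_{a \in Q \cap M} \lambda_a z(\ta) \ta = 0$. By \eqref{e:nondeg}, $Q$ is empty, and so $\Gamma = \{0\}$.
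\end{proof}

\section{Koszul complexes and translated cones}\label{s:koszul}

This section contains the proofs of effectiveness. We recall Koszul homology in Section~\ref{ss:koszul}. We prove that it vanishes for a single cone in Section~\ref{ss:sliding}, and for a triangulation in Section~\ref{ss:gluing}. The group plays no role until Section~\ref{ss:applications}, where we deduce Theorem~\ref{t:main}.

\subsection{Koszul homology}\label{ss:koszul}

Fix a complex vector space $V$ of dimension $n$. For a $\Sym(V)$-module $N$, let $H_i(N)$ be the homology of the \emph{Koszul complex} $\bigwedge^\bullet V \otimes_\C N$, whose differential is
\[
\partial(v_1 \wedge \cdots \wedge v_i \otimes y) = \sum_{j = 1}^i (-1)^{j-1}\, v_1 \wedge \cdots \wedge \widehat{v_j} \wedge \cdots \wedge v_i \otimes v_j y.
\]
Then $H_0(N) = N/VN$, and $H_i(N) = 0$ for $i > n$. A submodule $N' \subset N$ gives a long exact sequence
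\begin{equation}\label{e:les}
\cdots \to H_{i+1}(N/N') \to H_i(N') \to H_i(N) \to H_i(N/N') \to \cdots.
\end{equation}
Suppose that $N$ is a module over a commutative $\C$-algebra $S$, and that $V$ acts through a linear map $\theta: V \to S$. Write $(\theta)$ for the ideal generated by $\theta(V)$. The differential is $S$-linear, and $\partial(v \wedge c) + v \wedge \partial c = \theta(v) c$ for every $v \in V$ and every chain $c$. Hence
\begin{equation}\label{e:kill}
(\theta) \cdot H_i(N) = 0 \quad \textrm{for all } i.
\end{equation}

\subsection{Sliding a cone}\label{ss:sliding}

For a cone $C$ and any $\xi \in \tM_\R$, the space $\C[C + \xi]$ is a $\C[C]$-module, possibly zero. If $D$ is a facet of $C$, we regard $\C[D + \xi]$ as a $\C[C]$-module by restriction. The following lemma is the key step.

\begin{lemma}\label{l:slide}
Let $w$ be a lattice point in the relative interior of a cone $C \neq \{0\}$, and let $N = \C[C + \xi]$ for some $\xi \in \tM_\R$. There is a chain of $\C[C]$-submodules
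\[
N = N^0 \supset N^1 \supset \cdots \supset N^s = x^w N
\]
in which each quotient $N^k/N^{k+1}$ is isomorphic to $\C[D + \zeta]$ for some facet $D$ of $C$ and some $\zeta \in \tM_\R$.
\end{lemma}

\begin{proof}
We may assume that $C + \xi$ contains a lattice point. After translating that point to the origin, $\xi$ lies in the linear span $W$ of $C$. For each facet $D$, let $\ell_D$ be the linear form on $W$ that vanishes on $D$ and satisfies $\ell_D(w) = 1$. These forms are distinct and rational, so each $\Lambda_D = \ell_D(W \cap \tM)$ is a discrete subgroup of $\R$ contained in $\Q$. For $c \in \R$, put
\[
C(c) = C + \xi + cw = \{ u \in W : \min\nolimits_D \ell_D(u - \xi) \ge c \}.
\]
Subtracting a small vector of $C$ from $\xi$ lowers each $\ell_D(\xi)$ by a small nonnegative amount. As the $\Lambda_D$ are discrete, this does not change the lattice points of $C + \xi$. Countably many hyperplanes cannot cover a nonempty open subset of $W$, so we may assume that $\ell_D(\xi) - \ell_{D'}(\xi)$ is irrational whenever $D \neq D'$.

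The facet $D + \xi + cw$ of $C(c)$ can contain a lattice point only if $c \in \Lambda_D - \ell_D(\xi)$. These sets of values of $c$ are pairwise disjoint, and each meets $[0,1]$ in a finite set. Choose $0 = c_0 < \cdots < c_s = 1$ to include all such values in $[0,1]$, and put $N^k = \C[C(c_k)]$. The quotient $N^k/N^{k+1}$ has as a basis the monomials $x^u$ with $\min_D \ell_D(u - \xi) = c_k$. Their exponents are the lattice points on the relative boundary of $C(c_k)$, and by disjointness they all lie on a single facet $D + \zeta$, where $\zeta = \xi + c_k w$. Let $u$ be one of them and let $u' \in C \cap \tM$. If $u' \in D$, then $u + u' \in D + \zeta$. If $u' \notin D$, then $u + u' \notin D + \zeta$, so $x^{u + u'}$ is zero in the quotient. Hence $N^k/N^{k+1} \cong \C[D + \zeta]$.
\end{proof}

\begin{example}
Let $P = [0,1]^2$, $C = C_P$ and $w = (1,1,2)$. The facets $D_1,\ldots,D_4$ are cut out by the forms $u_1$, $u_2$, $u_3 - u_2$ and $u_3 - u_1$. Let $-\xi$ be a small generic vector of $C$ on which these forms take increasing values. Then $N = S_P$, and the nonzero quotients in Lemma~\ref{l:slide} are
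\[
\C[D_1], \qquad x^{(1,0,1)}\C[D_2], \qquad x^{(1,1,1)}\C[D_3], \qquad x^{(2,1,2)}\C[D_4].
\]
Here the chain reproduces a line shelling of the boundary of $P$, in the sense of \cite{BM71}. In general a facet may occur many times.
\end{example}

Call a linear map $\theta: V \to \C[C]$ \emph{admissible} if $(\theta)$ contains a power of $x^u$ for every nonzero $u \in C \cap \tM$. The restriction of an admissible map to a face of $C$ is again admissible.

\begin{proposition}\label{p:cone}
Let $C$ be a cone and let $\theta: V \to \C[C]$ be admissible. Then $H_i(\C[C + \xi]) = 0$ for all $\xi \in \tM_\R$ and all $i > n - \dim C$.
\end{proposition}

\begin{proof}
We use induction on $\dim C$, the case $\dim C = 0$ being clear. Let $\dim C > 0$, $N = \C[C + \xi]$ and $i > n - \dim C$. Take a lattice point $w$ in the relative interior of $C$, and replace it by a multiple so that $x^w \in (\theta)$. For the chain of Lemma~\ref{l:slide}, induction gives $H_{i+1}(N^k/N^{k+1}) = 0$. By \eqref{e:les}, each map $H_i(N^{k+1}) \to H_i(N^k)$ is injective. Multiplication by $x^w$ on $N$ is the composite
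\[
N \xrightarrow{\ \sim\ } N^s \subset \cdots \subset N^0 = N,
\]
so it is injective on $H_i(N)$. It is also zero on $H_i(N)$ by \eqref{e:kill}. Thus $H_i(N) = 0$.
\end{proof}

\subsection{Gluing along a triangulation}\label{ss:gluing}

Let $\T$ be any lattice triangulation of $P$, and take $V = \tM_\C^*$. For a simplex $\sigma$ of $\T$, let $V$ act on $\C[C_\sigma]$ through
\[
\theta_\sigma(v) = \sum_{a \in \ver(\sigma)} v(\ta)\, x^{\ta}.
\]
Restriction to a face of $\sigma$ respects these actions. The vectors $\ta$ with $a \in \ver(\sigma)$ are linearly independent, so $\theta_\sigma(V)$ contains each $x^{\ta}$. Every nonzero lattice point of $C_\sigma$ has a positive multiple that is a sum of such vectors, so $\theta_\sigma$ is admissible.

Call $\sigma$ \emph{interior} if it is not contained in the boundary of $P$. For $j \ge 0$, consider the $\Sym(V)$-module
\[
E^j = \bigoplus_{\substack{\sigma \textrm{ interior} \\ \dim \sigma = d - j}} \C[C_\sigma],
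\]
and write $x^u_\sigma$ for the monomial $x^u$ in the summand indexed by $\sigma$. Let $S_\T \subset E^0$ be the subspace with basis
\[
y^u = \sum_{\dim \sigma = d,\ u \in C_\sigma} x^u_\sigma, \qquad u \in C_P \cap \tM.
\]

\begin{proposition}\label{p:glue}
The space $S_\T$ is a $\Sym(V)$-submodule of $E^0$, and $H_i(S_\T) = 0$ for all $i > 0$.
\end{proposition}

\begin{proof}
Orient the cones $C_\sigma$, using one orientation of $\tM_\R$ for all those of dimension $n$. Define $E^j \to E^{j+1}$ by restricting from each cone to those of its facets that index summands of $E^{j+1}$, with the usual incidence signs. These maps are $\Sym(V)$-linear and preserve the grading by $\tM$. We claim that
\begin{equation}\label{e:resolution}
0 \to S_\T \to E^0 \to E^1 \to \cdots \to E^d \to 0
\end{equation}
is an exact sequence.

Fix $u \in C_P \cap \tM$. Let $B$ be a closed $n$-dimensional cube centered at $u$, so small that it meets only those cones $C_\sigma$ that contain $u$. The intersections of the faces of $B$ with the cones $C_\sigma$ subdivide the $n$-dimensional convex polytope $K = B \cap C_P$. The cells not contained in $\partial K$ are exactly the $B \cap C_\sigma$ with $\sigma$ interior and $u \in C_\sigma$, and they have the same dimensions and incidence signs as the corresponding cones. So the part of $E^\bullet$ of degree $u$ is the cellular chain complex of $(K,\partial K)$, with $E^j$ corresponding to the cells of dimension $n - j$. As $K$ is a ball, its homology relative to $\partial K$ is one-dimensional and is spanned by the sum of the $n$-cells. That sum is $y^u$, which proves the claim.

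Let $Z^j$ be the kernel of $E^j \to E^{j+1}$. Then $Z^0 = S_\T$, $Z^{d+1} = 0$ and $E^j/Z^j \cong Z^{j+1}$. By Proposition~\ref{p:cone}, $H_i(E^j) = 0$ for $i > j$. By \eqref{e:les}, the map $H_{i+1}(Z^{j+1}) \to H_i(Z^j)$ is therefore surjective for $i > j$. For $i > 0$ we obtain surjections
\[
0 = H_{i+d+1}(Z^{d+1}) \to \cdots \to H_{i+1}(Z^1) \to H_i(Z^0) = H_i(S_\T). \qedhere
\]
\end{proof}

\subsection{Application to equivariant Ehrhart theory}\label{ss:applications}

It remains to bring back the group.

\begin{lemma}\label{l:euler}
Let $V$ be a $\C G$-module isomorphic to $\tM_\C$. Let $N$ be a graded $\Sym(V)$-module, with $V$ in degree one, on which $G$ acts linearly so that $g \cdot (vy) = (g \cdot v)(g \cdot y)$ for $g \in G$, $v \in V$ and $y \in N$. Suppose that $N \cong S_P$ as graded $\C G$-modules, and that $H_i(N) = 0$ for all $i > 0$. Then
\[
h^*(P,\rho;t) = \sum_{m \ge 0} [(N/VN)_m]\, t^m.
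\]
In particular, $h^*(P,\rho;t)$ is effective.
\end{lemma}

\begin{proof}
The part of the Koszul complex of total degree $m$ is a bounded complex of finite-dimensional $\C G$-modules $\bigwedge^i V \otimes N_{m-i}$. By \eqref{e:hstar}, its Euler characteristic in $R(G)$ is the coefficient of $t^m$ in $h^*(P,\rho;t)$. Its only homology is $(N/VN)_m$, at $i = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For \eqref{i:tri} $\Rightarrow$ \eqref{i:nondeg}, apply Proposition~\ref{p:viro} with a $G$-invariant function $\omega$, so that each $f_k$ is $G$-invariant. The implication \eqref{i:nondeg} $\Rightarrow$ \eqref{i:lsop} is Proposition~\ref{p:jacobian}, since $\tM_\C^* \cong \tM_\C$.

Assume \eqref{i:lsop}, and let $\theta: V \to S_P$ be the inclusion of the span of the l.s.o.p. The graded algebra $S_P/(\theta)$ vanishes in high degrees, so $\theta$ is admissible. Proposition~\ref{p:cone} gives $H_i(S_P) = 0$ for $i > 0$, and Lemma~\ref{l:euler} with $N = S_P$ gives \eqref{i:eff}.

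Assume \eqref{i:eff}. Taking dimensions in \eqref{e:hstar} gives the series $(1-t)^{d+1} \sum_{m \ge 0} |mP \cap M| t^m$. By Ehrhart's theorem, $|mP \cap M|$ is a polynomial in $m$ of degree $d$ (see \cite[Chapter~3]{BR15}), so this series is a polynomial. A representation of dimension zero is zero, and \eqref{i:poly} follows.

Finally, let $\T$ be any $G$-invariant lattice triangulation, and let $V = \tM_\C^*$. Let $G$ act on $E^0$ by $g \cdot x^u_\sigma = x^{g \cdot u}_{g \cdot \sigma}$. This is compatible with the action of $V$, because $g \cdot \theta_\sigma(v) = \theta_{g \cdot \sigma}(g \cdot v)$. Since $g \cdot y^u = y^{g \cdot u}$, the map $x^u \mapsto y^u$ is an isomorphism of graded $\C G$-modules $S_P \to S_\T$. Proposition~\ref{p:glue} and Lemma~\ref{l:euler} with $N = S_\T$ give \eqref{i:eff}.
\end{proof}

\begin{remark}
The proof also recovers the representations that realize $h^*(P,\rho;t)$ in \cite{Stap23}. Under \eqref{i:lsop}, Lemma~\ref{l:euler} yields $S_P/(F_1,\ldots,F_{d+1})$. For an invariant triangulation, componentwise multiplication in $E^0$ makes $S_\T$ the toric face ring of $\T$. Lemma~\ref{l:euler} then yields its quotient by the elements $\sum_a v(\ta) y^{\ta}$, where $v \in \tM_\C^*$ and $a$ runs over the vertices of $\T$.
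\end{remark}

\begin{thebibliography}{Stap23}

\bibitem[Bat93]{Bat93}
V.~V. Batyrev, \emph{Variations of the mixed Hodge structure of affine hypersurfaces in algebraic tori}, Duke Math. J. \textbf{69} (1993), no.~2, 349--409.

\bibitem[BG03]{BG03}
W.~Bruns and J.~Gubeladze, \emph{Divisorial linear algebra of normal semigroup rings}, Algebr. Represent. Theory \textbf{6} (2003), 139--168.

\bibitem[BH98]{BH98}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge Studies in Advanced Mathematics, vol.~39, Cambridge University Press, Cambridge, 1998.

\bibitem[BM71]{BM71}
H.~Bruggesser and P.~Mani, \emph{Shellable decompositions of cells and spheres}, Math. Scand. \textbf{29} (1971), 197--205.

\bibitem[BM03]{BM03}
L.~A. Borisov and A.~R. Mavlyutov, \emph{String cohomology of Calabi--Yau hypersurfaces via mirror symmetry}, Adv. Math. \textbf{180} (2003), no.~1, 355--390.

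\bibitem[Bor00]{Bor00}
L.~A. Borisov, \emph{String cohomology of a toroidal singularity}, J. Algebraic Geom. \textbf{9} (2000), 289--300; arXiv:math/9802052.

\bibitem[BR15]{BR15}
M.~Beck and S.~Robins, \emph{Computing the continuous discretely}, second ed., Undergraduate Texts in Mathematics, Springer, New York, 2015.

\bibitem[BS07]{BS07}
M.~Beck and F.~Sottile, \emph{Irrational proofs for three theorems of Stanley}, European J. Combin. \textbf{28} (2007), 403--409.

\bibitem[Cla26]{Cla26}
O.~Clarke, \emph{The equivariant Ehrhart theory of polytopes with order-two symmetries: Part II}, preprint arXiv:2610.17988, 2026.

\bibitem[FMS19]{FMS19}
E.~Faber, G.~Muller, and K.~E. Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. \textbf{351} (2019), 236--274; arXiv:1805.00492.

\bibitem[GKZ94]{GKZ94}
I.~M. Gelfand, M.~M. Kapranov, and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, Boston, 1994.

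\bibitem[Hoc72]{Hoc72}
M.~Hochster, \emph{Rings of invariants of tori, Cohen--Macaulay rings generated by monomials, and polytopes}, Ann. of Math. (2) \textbf{96} (1972), 318--337.

\bibitem[Kou76]{Kou76}
A.~G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem[Mil02]{Mil02}
E.~Miller, \emph{Cohen--Macaulay quotients of normal semigroup rings via irreducible resolutions}, Math. Res. Lett. \textbf{9} (2002), no.~1, 117--128.

\bibitem[Stan87]{Stan87}
R.~P. Stanley, \emph{Generalized $H$-vectors, intersection cohomology of toric varieties, and related results}, Commutative algebra and combinatorics (Kyoto, 1985), Adv. Stud. Pure Math., vol.~11, North-Holland, Amsterdam, 1987, pp.~187--213.

\bibitem[Stap11]{Stap11}
A.~Stapledon, \emph{Equivariant Ehrhart theory}, Adv. Math. \textbf{226} (2011), no.~4, 3622--3654.

\bibitem[Stap23]{Stap23}
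A.~Stapledon, \emph{Equivariant Ehrhart theory, commutative algebra and invariant triangulations of polytopes}, preprint arXiv:2311.17273, 2023.

\bibitem[Ste94]{Ste94}
J.~R. Stembridge, \emph{Some permutation representations of Weyl groups associated with the cohomology of toric varieties}, Adv. Math. \textbf{106} (1994), no.~2, 244--301.

\bibitem[Vir06]{Vir06}
O.~Viro, \emph{Patchworking real algebraic varieties}, preprint arXiv:math/0611382, 2006.

\end{thebibliography}

\end{document}
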